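\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{Fundamental Limits of Cooperation under\\ Arbitrary Fading and Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks when cooperation can remove the capacity ceiling of a large wireless network. The cells form a $d$-dimensional lattice, the path-loss exponent is $\beta>d$, and all transmitters and all receivers cooperate. The links fade independently according to an arbitrary stationary law with a finite fourth moment, and both ends may have arbitrary side information. We prove that the capacity per cell is bounded in the transmit power unless some linear component of the fading is exactly determined by the side information and the fading at other times. No density is required. The result thus covers finite-state fading, for which every network of fixed size has the same pre-log as with perfect channel knowledge. For Markov fading it also holds with feedback. For independent fading blocks of length $T$ at least the smaller number of antennas per cell, the condition is exact: when it fails, capacity grows logarithmically. Under two nondegeneracy conditions we also determine the ceiling. Up to a term logarithmic in its own height, it equals $(\gamma-1)\log T+\gamma\log(1/\mathsf{E}\|D\|^{2/\gamma})$ per antenna, where $\gamma=\beta/d$ and $D$ is the channel estimation error. The ceiling is therefore set by a fractional moment of the error, which can differ greatly from its variance. The converse rests on an entropic central limit theorem applied across all distance scales.
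\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{ooperation} between base stations promises to turn interference into useful signal. With perfect channel knowledge, a fully cooperative network is a single multiple-input multiple-output (MIMO) channel whose capacity per cell grows logarithmically with the power. Lozano, Heath, and Andrews \cite{LHA} argued that large networks behave differently: their spectral efficiency saturates at a level that no increase in power can raise. They maintained that this happens under any degree of channel dynamics. They proved it for pilot-based schemes, and for noncoherent Rayleigh block fading with full-rank inputs whose law is fixed up to a scale factor.

\subsection{Research Scope and Problem Statement}
Inputs of this form give bounded rates even on a single memoryless noncoherent link \cite[Th.~4.3]{LM}, so the restriction matters. Villacr\'es and Koch \cite{VK} removed it for networks without cooperation, and they left open whether cooperation restores an unbounded capacity. Villacr\'es, Koch, and Vazquez-Vilar \cite{VKV} added multiple antennas and random user activity. They showed that capacity is bounded if the interferers' variances decay at most exponentially, and unbounded if they decay faster than double-exponentially. Both papers assume memoryless Rayleigh fading, no channel knowledge, and a codebook distribution common to all cells. For cooperative networks of fixed size, Lapidoth \cite{Lap} found a double-logarithmic growth, assuming that the fading has a finite differential entropy rate.

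All these converses use fading with a density. So does the usual explanation of saturation, which is that each unknown coefficient consumes one signal dimension and that a large network has too many coefficients. This explanation fails for discrete uncertainty, such as a link that is either blocked or clear. The whole channel matrix can then be described with finitely many bits, and a network of any fixed size loses only a bounded rate through not knowing it. Saturation might therefore be a peculiarity of the fading model.

We show that it is not. We study a network with full cooperation, unrestricted inputs, an arbitrary fading law, and arbitrary side information, and we ask two questions. When is there a ceiling, and how high is it?

\subsection{Contributions and Organization}
\begin{enumerate}
\item \textit{Saturation under Arbitrary Fading:} Any residual uncertainty that affects every linear component of a link bounds the capacity per cell (Theorem~\ref{thm:conv}). For Markov fading, feedback does not change this (Corollary~\ref{cor:fb}).
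\item \textit{An Exact Criterion:} For independent blocks, capacity is either bounded or logarithmic in the power. It is logarithmic exactly when some linear component of the fading is known without error (Theorem~\ref{thm:dich}).
\item \textit{Height of the Ceiling:} We determine the capacity up to a term logarithmic in its own value, uniformly in the power, the coherence time, and the fading law (Corollary~\ref{cor:cap}). The gap is a constant when the estimation error has bounded kurtosis.
\item \textit{A Converse without Densities:} We show that, for every input, the errors on distant links hide the fine structure of the received signal. Gaussian noise can then be added to the outputs at a bounded cost per antenna.
\end{enumerate}

Section~\ref{sec:model} defines the model. Section~\ref{sec:conv} presents the converse, and Section~\ref{sec:height} the achievable rates. Section~\ref{sec:concl} concludes. The proofs are in the appendices.

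\section{Network Model}\label{sec:model}
The cells are indexed by $\Lambda=\{0,\ldots,2^J-1\}^d$, so there are $N=2^{dJ}$ of them. Distances $|r-u|$ are measured in the maximum norm. Each cell has $n_T$ transmit and $n_R$ receive antennas, and $n_*=\min\{n_T,n_R\}$. For complex matrices, $\langle A,B\rangle=\operatorname{Re}\tr(A^\dagger B)$ and $\|A\|^2=\langle A,A\rangle$. Logarithms are natural.

\subsection{Channel Model and Side Information}
Time is divided into blocks of $T\ge1$ symbols. In block $k$, cell $r$ receives
\begin{equation}\label{eq:model}
Y_{r,k}=\sum_{u\in\Lambda}\sqrt{\alpha_{ru}}\,\HH_{ru,k}X_{u,k}+Z_{r,k}.
\end{equation}
Here $X_{u,k}\in\mathbb C^{n_T\times T}$, $\HH_{ru,k}\in\mathbb C^{n_R\times n_T}$, and the noise has independent and identically distributed (i.i.d.) $\mathcal N_{\mathbb C}(0,1)$ entries. Each link also carries a side-information process $S_{ru,k}$ with values in a standard Borel space. We assume the following.
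\begin{enumerate}
\item[A1.] \textit{Power-Law Path Loss:} For some $\beta>d$ and $c_\alpha\ge1$, we have $c_\alpha^{-1}\le\alpha_{ru}(1+|r-u|)^\beta\le c_\alpha$. We write $\gamma=\beta/d>1$.
\item[A2.] \textit{Independent Links:} The processes $\{(\HH_{ru,k},S_{ru,k}),k\in\mathbb Z\}$ are stationary, i.i.d.\ across the pairs $(r,u)$, and independent of the noise. They are normalized so that $0<\E\|\HH_{ru,k}\|^4\le1$.
\item[A3.] \textit{Full Cooperation:} There is one encoder and one decoder. Both know in advance the entire side information $S$, for all links and all blocks.
\end{enumerate}
The entries of one fading matrix may be dependent and may have any mean. The noncoherent case is that of constant $S$. We call the fading \emph{block-memoryless} if $(\HH_{ru,k},S_{ru,k})$ is i.i.d.\ in $k$.

Consider one link and drop its indices. Let $\HH'$ be a conditionally independent copy of $\HH_0$, given $\{S_k\}_{k\in\mathbb Z}$ and $\{\HH_k\}_{k\ne0}$. The \emph{residual error} is
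\begin{equation}
D=\tfrac12(\HH_0-\HH').
\end{equation}
Let $\cV$ be the real linear span of the support of $\HH_0$. For $0<t\le\infty$, put
\begin{equation}
\lambda(t)=\min_{A\in\cV,\ \|A\|=1}\E\bigl[\langle A,D\rangle^2;\|D\|\le t\bigr],\qquad
\chi(t)=\E\bigl[\|D\|^4;\|D\|\le t\bigr].
\end{equation}
We measure the uncertainty of the link by
\begin{equation}\label{eq:ups}
\upsilon=\sup_{t:\,\lambda(t)>0}\frac{\lambda(t)^{2\gamma-1}}{\chi(t)^{\gamma-1}},
\end{equation}
with $\upsilon=0$ if there is no such $t$. Thus $\upsilon=0$ if and only if, for some nonzero $A\in\cV$, the component $\langle A,\HH_0\rangle$ is a function of the side information and of the fading in the other blocks.

\subsection{Channel Capacity}
The capacity per cell and symbol of the large network is
\begin{equation}\label{eq:cap}
C(\Pw)=\varlimsup_{J\to\infty}\ \varlimsup_{n\to\infty}\ \frac1{nNT}\sup I(X_1^n;Y_1^n\,|\,S).
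\end{equation}
The supremum is over all inputs that, given $S$, are independent of the fading and the noise, and that satisfy
\begin{equation}
\frac1{nNT}\sum_{k=1}^n\sum_{u\in\Lambda}\E\|X_{u,k}\|^2\le n_T\Pw.
\end{equation}
By Fano's inequality, upper bounds on \eqref{eq:cap} apply to all codes. Our lower bounds use i.i.d.\ inputs on block-memoryless channels, so they are achievable rates. They also hold with a limit inferior in $J$.

Throughout, $c$ denotes a positive constant that may change from line to line. Unless stated otherwise, it depends only on $d$, $\beta$, $c_\alpha$, $n_T$, and $n_R$.

\section{Bounded Capacity}\label{sec:conv}

\subsection{Main Result}
\begin{theorem}[Converse Bound]\label{thm:conv}
Under A1--A3, for every $T\geq 1$ and $\Pw>0$,
\begin{equation}\label{eq:conv}
C(\Pw)\le n_*\log\Bigl(1+\min\Bigl\{\Pw,\frac{T^{\gamma-1}}{\upsilon}\Bigr\}\Bigr)+c.
\end{equation}
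In particular, the capacity is bounded in $\Pw$ whenever $\upsilon>0$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

The fading law and the side information enter \eqref{eq:conv} only through $\upsilon$. The input may depend on $\Pw$ and on $S$ in any way. The transmitters may thus beamform, or try to avoid the links that they know to be unreliable.

\begin{corollary}[Feedback]\label{cor:fb}
Suppose that $\{(\HH_{ru,k},S_{ru,k}),k\in\mathbb Z\}$ is a Markov chain on each link. Then \eqref{eq:conv} also bounds the rates achievable when the encoder learns the outputs and the fading of all previous blocks.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:fb}.
\end{IEEEproof}

Without memory across blocks, the condition $\upsilon>0$ cannot be weakened.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let the fading be block-memoryless, and let $T\ge n_*$. If some component $\langle A,\HH_0\rangle$, with $A\in\cV\setminus\{0\}$, is a function of the side information, then
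$\varliminf_{\Pw\to\infty}C(\Pw)/\log\Pw>0$. Otherwise, $\sup_{\Pw}C(\Pw)<\infty$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:dich}.
\end{IEEEproof}

With single antennas, the ceiling therefore disappears only if a nonzero quadrature component $\operatorname{Re}(e^{\mathrm i\phi}\HH_0)$, with $\phi$ fixed, is known exactly on every link.

\subsection{Common Fading Models}
Without side information, $\upsilon>0$ for block-memoryless Rayleigh and Rician fading, and for any nonzero amplitude law combined with a uniform phase. The same holds for Gauss--Markov fading, and for every finite-state Markov chain with positive transition probabilities whose states affinely span $\cV$. All these networks saturate, even with feedback.

Discrete fading shows that the order of the limits in \eqref{eq:cap} is essential. Let $n_T=n_R=1$, and let the coefficients be i.i.d.\ uniform on $\{\pm1,\pm\mathrm i\}$. The channel matrix has entropy $N^2\log4$ per block. Not knowing it therefore costs at most $(N/T)\log4$ nats per cell and symbol, at any power. Every fixed network has the coherent pre-log, yet by Theorem~\ref{thm:conv} the large network has a ceiling.

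\subsection{Comparison with Earlier Bounds}
Theorem~\ref{thm:conv} proves the saturation asserted in \cite{LHA} for all inputs and for every fading process with $\upsilon>0$. For power-law path loss, it also answers the question left open in \cite{VK}.

It further applies to the noncooperative model of \cite{VKV} on a lattice. Random activity can be regarded as part of the input. For inputs that are independent across cells, $I(X_1^n;Y_1^n)\ge\sum_rI(X_{r,1}^n;Y_{r,1}^n)$, and interferers outside $\Lambda$ only reduce the terms of this sum. Hence the capacity of \cite{VKV} stays bounded when Rayleigh fading is replaced by any law with $\upsilon>0$.

The converse of \cite{VKV} also covers exponential decay, and ours does not. No bound valid for all fading laws can cover it under cooperation. Take $d=T=n_T=n_R=1$, $\alpha_{ru}=25^{-|r-u|}$, i.i.d.\ uniform signs as fading, and i.i.d.\ Gaussian inputs. By diagonal dominance, all singular values of the channel matrix are at least $1/2$, so $h(Y)\ge N(\log\Pw-O(1))$. Each receiver has at most $1+2\log\Pw/\log25$ links with $\alpha_{ru}\Pw\ge1$. Revealing their signs gives $h(Y_r|X)\le(\log4/\log25)\log\Pw+O(1)$. The capacity per cell is thus unbounded.

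\section{Height of the Ceiling}\label{sec:height}
In this section the fading is block-memoryless. We use two nondegeneracy conditions, with a constant $0<c_0<1$ on which $c$ may now depend.
\begin{enumerate}
\item[B1.] Conditioned on the other entries, each entry $H$ of $\HH_0$ satisfies $\Pr\{|H-z|\ge c_0\}\ge c_0$ for all $z\in\mathbb C$.
\item[B2.] $\E\bigl[\langle A,D\rangle^2\bigm|\|D\|\bigr]\ge c_0\|A\|^2\|D\|^2$ for all $A\in\cV$.
\end{enumerate}
With single antennas, B1 holds for every nonconstant law, and B2 holds if the fading is real or if $D$ and $\mathrm iD$ have the same law. Define
\begin{equation}
\sigma^2=\E\|D\|^2,\qquad \kappa=\bigl(\E\|D\|^{2/\gamma}\bigr)^\gamma,\qquad
R(\Pw)=\log\Bigl(1+\min\Bigl\{\Pw,\frac{T^{\gamma-1}}\kappa\Bigr\}\Bigr).
\end{equation}
The minimum mean-square error of estimating $\HH_0$ from $S_0$ is $2\sigma^2$, and $\kappa\le\sigma^2\le1$.

\begin{theorem}[Lower Bounds]\label{thm:ach}
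Under B1,
\begin{align}
C(\Pw)&\ge n_*\log\bigl(1+\min\{\Pw,T^{\gamma-1}/\sigma^2\}\bigr)-c,\label{eq:ach1}\\
C(\Pw)&\ge n_*\bigl[R(\Pw)-(\gamma-1)\log(1+R(\Pw))\bigr]-c.\label{eq:ach2}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\begin{corollary}[Capacity]\label{cor:cap}
Under B1 and B2,
\begin{equation}\label{eq:capform}
\bigl|C(\Pw)-n_*R(\Pw)\bigr|\le n_*\gamma\log\bigl(1+R(\Pw)\bigr)+c.
\end{equation}
If also $\E\|D\|^4\le\sigma^4/c_0$, then $C(\Pw)$ is within $c$ of $n_*\log(1+\min\{\Pw,T^{\gamma-1}/\sigma^2\})$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cap}.
\end{IEEEproof}

By \eqref{eq:conv} and \eqref{eq:ach1}, every fixed law with B1 and $\upsilon>0$ has the same ceiling $n_*(\gamma-1)\log T+O(1)$ as $T$ grows. The law does matter when the errors are small.

Consider single antennas and unit-modulus coefficients with known uniform phases. Let each link be blocked with probability $q\le1/2$, unknown to both ends. Then $\sigma^2$ is of order $q$, while $\kappa$ is of order $q^\gamma$. To first order, the ceiling is
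\begin{equation}
(\gamma-1)\log T+\gamma\log(1/q).
\end{equation}
A Gaussian error of the same variance gives $(\gamma-1)\log T+\log(1/q)$. Describing the error by its variance, as is customary \cite{Med,LS}, thus underestimates the second term by the factor $\gamma$. The same fractional moment is familiar from the interference of Poisson networks \cite{HG}. Here it emerges from an optimization over all codes.

\section{Conclusions}\label{sec:concl}
Under power-law path loss, saturation needs neither Gaussian fading, nor fading with a density, nor any restriction on codes or cooperation. It suffices that each link retains some independent uncertainty in every linear component. For block-memoryless fading with $T\ge n_*$ this is also necessary, and under B1 and B2 one fractional moment of the error determines the ceiling to first order.

Our constants are not optimized and are not meant for numerical use. The results assume independent links and a lattice of cells. For fading with memory, we do not treat processes that can be interpolated exactly from their past and future, and we do not claim that \eqref{eq:conv} is tight. We also do not address path loss between exponential and double-exponential, which is the range left open in \cite{VKV}.

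\appendices

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

\subsection{Proof Outline}
\subsubsection{Constructing a noise floor}
From the inputs of one block we build a covariance matrix $\Phi_r$ for each cell. It represents the errors on the distant links, after discarding a few exceptionally strong transmitters. It varies slowly with $r$, so it has a short description.

\subsubsection{Adding the noise floor}
A genie reduces the uncertainty of each link to one random sign. Proceeding from large distances to small ones, we show that Gaussian noise at the level of the floor raises the conditional output entropy by only a constant per cell and symbol.

\subsubsection{Bounding the coherent channel}
Once this noise is present, the channel has bounded capacity even if the decoder knows the fading.

\subsubsection{Average and limits}
We combine these bounds and let the network grow.

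Several ingredients have precedents. Revealing a coarse description of the input is used in \cite{Lap}. Extracting a Bernoulli variable from a general law is a standard device \cite{AGKW,GK}. The discarding step resembles the outlier removal of \cite{DV}.

\subsection{Preliminaries}
The first lemma is an entropic central limit theorem. Its proof uses the successive-decoding argument by which superposed binary inputs approach the Gaussian capacity \cite{DRU}. Related bounds appear in \cite{BCG,BM}. We write $W_K$ for an independent real Gaussian vector with mean zero and covariance $K$.

\begin{lemma}[Sums with Random Signs]\label{lem:clt}
Let $V=\sum_u\varepsilon_uv_u$ be a finite sum with fixed real vectors $v_u$ and i.i.d.\ uniform signs $\varepsilon_u$. For any set $\cU$ of indices, let $F=\sum_{u\in\cU}v_uv_u^{\mathsf T}$. Then, for $K\succ0$ and $K'\succeq0$,
\begin{equation}\label{eq:clt}
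h(V+W_{K+K'})-h(V+W_K)\le\frac12\tr\bigl(K'(K+F)^{-1}\bigr)+\frac12\sum_{u\in\cU}\bigl(v_u^{\mathsf T}K^{-1}v_u\bigr)^2.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The left-hand side equals $I(W_{K'};V+W_K+W_{K'})$. Revealing the signs outside $\cU$ can only increase it, so we may assume that $\cU$ contains all indices.

Order the indices, and let $q_u=v_u^{\mathsf T}(K+\sum_{w>u}v_wv_w^{\mathsf T})^{-1}v_u\le v_u^{\mathsf T}K^{-1}v_u$. For a uniform sign and any observation $O$, Pinsker's inequality gives $I(\varepsilon;O)\ge\frac12\E[\E[\varepsilon|O]^2]$. Given the earlier signs, the best linear estimate of $\varepsilon_u$ from $V+W_K$ has variance $q_u/(1+q_u)$, and the conditional mean has at least this variance. By the chain rule,
\begin{equation}
h(V+W_K)-h(W_K)\ge\frac12\sum_u\frac{q_u}{1+q_u}\ge\frac12\sum_u\bigl(\log(1+q_u)-q_u^2\bigr).
\end{equation}
Since $\sum_u\log(1+q_u)=\log\det(K+F)-\log\det K$, we obtain
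\begin{equation}
h(V+W_K)\ge\frac12\log\det\bigl(2\pi e(K+F)\bigr)-\frac12\sum_uq_u^2.
\end{equation}
Also $h(V+W_{K+K'})\le\frac12\log\det(2\pi e(K+K'+F))$. The claim follows from the concavity of $\log\det$.
\end{IEEEproof}

The second lemma lets us handle inputs that depend on the side information. It follows the method of \cite{GV}.

\begin{lemma}[Random Bilinear Forms]\label{lem:gro}
Let $B$ be a real matrix with at most $M$ rows and $M$ columns. Let its entries be independent, with mean zero and variance at most $s^2$. Then
\begin{equation}
\E\sup\sum_{r,u}B_{ru}\langle y_r,z_u\rangle\le c\,sM^{3/2},
\end{equation}
where the supremum is over vectors of norm at most one in a Euclidean space of any dimension.
\end{lemma}
\begin{IEEEproof}
Grothendieck's inequality states that the supremum is at most an absolute constant times the maximum over $y_r,z_u\in\{\pm1\}$. By symmetrization, inserting independent signs in the entries of $B$ costs at most a factor $2$. Given $B$, we then have a maximum of at most $4^M$ sub-Gaussian variables with variance proxy $\sum B_{ru}^2$. Its mean is at most $(2M\log4\sum B_{ru}^2)^{1/2}$, and Jensen's inequality concludes the proof.
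\end{IEEEproof}

We regard the input and output of a cell in one block as real vectors of dimensions $m_T=2n_TT$ and $m_R=2n_RT$. We rescale them so that the noise has covariance $\Id$. The average energy per cell and block is then at most $m_T\Pw$. A fading matrix acts as a real $m_R\times m_T$ matrix.

Let $E_1,\ldots,E_m$ be an orthonormal basis of $\cV$, where $m\le2n_Tn_R$. For $\Omega\succeq0$ and $K\succeq\Id$, define
\begin{equation}
\cL(\Omega)=\sum_aE_a\Omega E_a^{\mathsf T},\qquad \hat K=\Id+\cL(K-\Id).
\end{equation}
Then
\begin{equation}\label{eq:L}
A\Omega A^{\mathsf T}\preceq\|A\|^2\cL(\Omega)\quad(A\in\cV),\qquad
\cL(K)\preceq m\hat K,\qquad
\tr\bigl(\hat K^{-1}\cL(\Omega)\bigr)\le m^2\tr(K^{-1}\Omega).
\end{equation}
The first relation is the Cauchy--Schwarz inequality, and the second follows from $\cL(\Id)\preceq m\Id$. For the third, it suffices to take $\Omega=xx^{\mathsf T}$. With $\tau=x^{\mathsf T}K^{-1}x$ we have $xx^{\mathsf T}\preceq\tau K$. Hence $(E_ax)(E_ax)^{\mathsf T}\preceq m\tau\hat K$ for each $a$, which gives $(E_ax)^{\mathsf T}\hat K^{-1}(E_ax)\le m\tau$.

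Fix $t$ with $\lambda=\lambda(t)>0$, and let $\chi=\chi(t)$. The definition of $\lambda$ gives, for every $x$,
\begin{equation}\label{eq:lam}
\lambda\cL(xx^{\mathsf T})\preceq\E\bigl[(Dx)(Dx)^{\mathsf T};\|D\|\le t\bigr].
\end{equation}
Put
\begin{equation}
p=\lambda^2/\chi,\qquad \Gamma=(T/p)^{\gamma-1}/\lambda,\qquad \eta=1/(12\gamma).
\end{equation}
We have $\lambda\le1$ and $p\le1$, so $\Gamma\ge1$. The infimum of $\Gamma$ over $t$ is $T^{\gamma-1}/\upsilon$. Our main task is to prove $C(\Pw)\le n_*\log\Gamma+c$.

\subsection{Constructing a Noise Floor}
For $0\le i\le J$, let $\cQ_i(r)$ be the dyadic cube of side $2^i$ that contains $r$. It has $N_i=2^{di}$ cells. Let $\cQ_i^*(r)$ be its union with the at most $3^d-1$ cubes of the same side that touch it. Set $\cQ^*_{J+1}(r)=\Lambda$. These neighborhoods increase with $i$, and
\begin{equation}\label{eq:nest}
u\in\cQ_i^*(r)\ \Longrightarrow\ r\in\cQ_i^*(u)\ \text{ and }\ \cQ_i^*(u)\subseteq\cQ_{i+1}^*(r).
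\end{equation}
Let $i(r,u)$ be the least $i$ with $u\in\cQ_i^*(r)$. By A1,
\begin{equation}\label{eq:alpha}
\alpha_{ru}\le cN_{i(r,u)}^{-\gamma},\qquad \sum_{i\ge i(r,u)}N_i^{-\gamma}\le c\,\alpha_{ru}.
\end{equation}
Define
\begin{equation}
\mu_i=pN_i/T,\qquad \ell_i=(T/N_i)\,\mu_i^{2\eta}.
\end{equation}
Let $i_0$ be the least $i\ge0$ with $\mu_i\ge1$, and assume $J\ge i_0$. Then $N_{i_0}\ge T$ and $2^{d(i-i_0)}\le\mu_i\le2^{d(i-i_0+1)}$.

Fix the inputs $x=(x_u)_{u\in\Lambda}$ of one block. Set $\cA_{J+1}=\Lambda$ if $\sum_u\|x_u\|^2\le N^\gamma$, and $\cA_{J+1}=\emptyset$ otherwise. Set $K_{r,J+1}=\Phi_{r,J+1}=\Id$. For $i=J,J-1,\ldots,i_0$, define
\begin{align}
\cA_i&=\bigl\{u\in\cA_{i+1}:\ \lambda N_i^{-\gamma}x_u^{\mathsf T}K_{r,i+1}^{-1}x_u\le\ell_i\ \text{ for all }r\in\cQ_i^*(u)\bigr\},\label{eq:prune}\\
\Phi_{r,i}&=\lambda N_i^{-\gamma}\sum_{u\in\cA_i\cap\cQ_i^*(r)}x_ux_u^{\mathsf T},\\
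K_{r,i}&=K_{r,i+1}+\mu_i^{-\eta}\Phi_{r,i}.
\end{align}
The matrices $\Phi_{r,i}$ and $K_{r,i}$ depend on $r$ only through $\cQ_i(r)$. The noise floor is
\begin{equation}
\Phi_r=\sum_{i=i_0}^{J+1}\Phi_{r,i}\succeq K_{r,i_0}.
\end{equation}
For $i_0\le i\le J$ we have
\begin{equation}\label{eq:parent}
\lambda N_i^{-\gamma}\sum_{u\in\cA_{i+1}\cap\cQ^*_{i+1}(r)}x_ux_u^{\mathsf T}\preceq2^\beta\Phi_{r,i+1}\preceq c\,\mu_i^\eta K_{r,i+1}.
\end{equation}
The first relation is an equality for $i<J$. For $i=J$ it follows from the definition of $\cA_{J+1}$.

\begin{lemma}[Properties of the Floor]\label{lem:floor}
For every $x$ and $i_0\le i\le J$:
\begin{enumerate}
\item[(a)] $|\cA_{i+1}\setminus\cA_i|\le cN\mu_i^{-\eta}$;
\item[(b)] if $u\in\cQ_i^*(r)$, then $\sum_{j=i}^{J+1}\Phi_{u,j}\preceq c\,\Phi_r$;
\item[(c)] if $u\in\cA_i$, then $x_u^{\mathsf T}\Phi_u^{-1}x_u\le T\Gamma\mu_i^\gamma$.
\end{enumerate}
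\end{lemma}
\begin{IEEEproof}
Fix a cube $\cQ_i(r)$. By \eqref{eq:parent}, the numbers $\lambda N_i^{-\gamma}x_u^{\mathsf T}K_{r,i+1}^{-1}x_u$, for $u\in\cA_{i+1}\cap\cQ_i^*(r)$, sum to at most $cT\mu_i^\eta$. At most $cN_i\mu_i^{-\eta}$ of them exceed $\ell_i$. Summing over the $N/N_i$ cubes proves (a).

For $i\le j\le J$, \eqref{eq:nest} and \eqref{eq:parent} give $\Phi_{u,j}\preceq2^\beta\Phi_{r,j+1}$. This proves (b).

Finally, \eqref{eq:prune} with $r=u$ gives $x_u^{\mathsf T}\Phi_u^{-1}x_u\le\ell_iN_i^\gamma/\lambda=T\Gamma\mu_i^{\gamma-1+2\eta}$. This proves (c).
\end{IEEEproof}

Let $\iota(u)$ be the least $i\le J$ with $u\in\cA_i$, and let $\iota(u)=\infty$ if $u\notin\cA_J$. By (a),
\begin{equation}\label{eq:labels}
\sum_{u\in\cA_J}\bigl(\iota(u)-i_0\bigr)\le cN.
\end{equation}

\begin{lemma}[Describing the Floor]\label{lem:desc}
There are matrices $\Omega_r=\Omega_r(x)$ with $\Phi_r\preceq\Omega_r\preceq4\Phi_r$ such that $\Theta(x)=(\iota(u),\Omega_u)_{u\in\Lambda}$ takes at most $\exp(cNT+cT^2\log N)$ values.
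\end{lemma}
\begin{IEEEproof}
There are $2^N$ choices of $\cA_J$. Given $\cA_J$, \eqref{eq:labels} leaves at most $e^{cN}$ choices of $\iota$.

Fix a maximal family of positive definite $m_T\times m_T$ matrices in which no two distinct members satisfy $B/2\preceq B'\preceq2B$. For each cube of side $2^{i_0}$, choose a member $B$ with $\Phi_r/2\preceq B\preceq2\Phi_r$, and set $\Omega_r=2B$ on that cube.

For any $K\succ0$ and $a\ge1$, at most $(1+2a^2)^{m_T^2}$ members satisfy $K/a\preceq B\preceq aK$. Indeed, by congruence we may take $K=\Id$. These members then lie in an operator-norm ball of radius $a$ and are more than $1/a$ apart, so the bound follows by comparing volumes.

List the $N/N_{i_0}\le N/T$ cubes so that each one after the first touches an earlier one. Since $\Id\preceq\Phi_r\preceq cN^\gamma\Id$, the first cube admits at most $(cN^{2\gamma})^{m_T^2}$ choices. By Lemma~\ref{lem:floor}(b) with $i=i_0$, each later cube admits at most $c^{m_T^2}$ choices given the earlier ones.
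\end{IEEEproof}

\subsection{Adding the Noise Floor}
Let $D_{ru}$ be i.i.d.\ copies of $D$, and put $v_{ru}=\sqrt{\alpha_{ru}}D_{ru}x_u$. For fixed $x$ and $(D_{ru})$, and with i.i.d.\ uniform signs $\varepsilon_{ru}$, define
\begin{equation}
h_r(K)=h\Bigl(\sum_u\varepsilon_{ru}v_{ru}+W_K\Bigr).
\end{equation}

\begin{lemma}[Cost of the Floor]\label{lem:cost}
There is a function $\Xi$ of $(D_{ru})$ alone, with $\E\Xi\le cNT$, such that for all $x$,
\begin{equation}
\sum_r\bigl[h_r(\hat\Phi_r)-h_r(\Id)\bigr]\le\Xi.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $i_0\le i\le J$, let $\rho_i=2^i\mu_i^{-3\eta/d}\ge1$ and
\begin{equation}
\cU_{r,i}=\bigl\{u\in\cA_i\cap\cQ_i^*(r):\ |u-r|\ge\rho_i,\ \|D_{ru}\|\le t\bigr\}.
\end{equation}
Below, $\Xi_i$ denotes nonnegative functions of $(D_{ru})$ alone with $\E\Xi_i\le cNT\mu_i^{-\eta}$. We first prove two estimates.

\textit{Step 1: The terms are small.} For $u\in\cU_{r,i}$ we have $\alpha_{ru}\le cN_i^{-\gamma}\mu_i^{3\eta\gamma}=cN_i^{-\gamma}\mu_i^{1/4}$. By \eqref{eq:L} and \eqref{eq:prune},
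\begin{equation}
v_{ru}^{\mathsf T}\hat K_{r,i+1}^{-1}v_{ru}\le c\,\mu_i^{1/4}\|D_{ru}\|^2\ell_i/\lambda.
\end{equation}
Square this, and sum over all $r$ and all $u\in\cQ_i^*(r)$ with $\|D_{ru}\|\le t$. The resulting bound does not involve $x$. Its mean is at most $cN\mu_i^{1/2}\ell_i^2N_i/p=cNT\mu_i^{4\eta-1/2}$. Since $5\eta<1/2$,
\begin{equation}\label{eq:est1}
\sum_r\sum_{u\in\cU_{r,i}}\bigl(v_{ru}^{\mathsf T}\hat K_{r,i+1}^{-1}v_{ru}\bigr)^2\le\Xi_i.
\end{equation}

\textit{Step 2: The terms cover the floor.} We claim that, for all matrices $0\preceq\Psi_r\preceq\hat K_{r,i+1}^{-1}$,
\begin{equation}\label{eq:est2}
\sum_r\tr\bigl(\cL(\Phi_{r,i})\Psi_r\bigr)\le N_i^{-\gamma}\sum_r\sum_{u\in\cU_{r,i}}(D_{ru}x_u)^{\mathsf T}\Psi_r(D_{ru}x_u)+\Xi_i.
\end{equation}
There are at most $cN_i\mu_i^{-3\eta}$ cells $u$ with $|u-r|<\rho_i$. By \eqref{eq:L} and \eqref{eq:prune}, each contributes at most $c\ell_i$ to the $r$-th trace. Together they contribute at most $cT\mu_i^{-\eta}$.

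For the other cells, let $g^{ab}_{ru}=\langle E_a,D_{ru}\rangle\langle E_b,D_{ru}\rangle\mathbf 1\{\|D_{ru}\|\le t\}$. Its variance is at most $\chi$, and we call its mean $\bar g^{ab}$. By \eqref{eq:lam}, a cell $u\in\cA_i\cap\cQ_i^*(r)$ contributes at most
\begin{equation}
N_i^{-\gamma}\sum_{a,b}\bar g^{ab}(E_ax_u)^{\mathsf T}\Psi_r(E_bx_u).
\end{equation}
Replacing $\bar g^{ab}$ by $g^{ab}_{ru}$ yields the sum on the right of \eqref{eq:est2}. It remains to bound the error of this replacement.

Fix $a$, $b$, and a cube of side $2^i$. On this cube $\hat K=\hat K_{r,i+1}$ is constant. The error is $\sum B_{ru}\tr(y_rz_u)$, summed over $r$ in the cube and $u$ in its neighborhood, where
\begin{align}
B_{ru}&=(\bar g^{ab}-g^{ab}_{ru})\mathbf 1\{|u-r|\ge\rho_i\},\qquad y_r=\hat K^{1/2}\Psi_r\hat K^{1/2},\\
z_u&=\mathbf 1\{u\in\cA_i\}\,N_i^{-\gamma}\hat K^{-1/2}(E_ax_u)(E_bx_u)^{\mathsf T}\hat K^{-1/2}.
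\end{align}
The Frobenius norms of $y_r$ and $z_u$ are at most $\sqrt{m_R}$ and $c\ell_i/\lambda$, respectively. By Lemma~\ref{lem:gro}, the error is bounded by a function of $(D_{ru})$ with mean at most
\begin{equation}
c\sqrt\chi\,N_i^{3/2}\sqrt T\,\ell_i/\lambda=cN_iT\mu_i^{2\eta-1/2}.
\end{equation}
Summing over $a$, $b$, and the cubes proves \eqref{eq:est2}.

\textit{Step 3: Raising the noise scale by scale.} Apply Lemma~\ref{lem:clt} with $\cU=\cU_{r,i}$, $K=\hat K_{r,i+1}$, and $K'=\mu_i^{-\eta}\cL(\Phi_{r,i})$, so that $K+K'=\hat K_{r,i}$. Use \eqref{eq:est2} with $\Psi_r=(K+F)^{-1}$. By \eqref{eq:alpha}, the $r$-th term on its right is at most $c\tr(F\Psi_r)\le cT$. Together with \eqref{eq:est1}, this gives
\begin{equation}\label{eq:stage}
\sum_r\bigl[h_r(\hat K_{r,i})-h_r(\hat K_{r,i+1})\bigr]\le cNT\mu_i^{-\eta}+\Xi_i.
\end{equation}

\textit{Step 4: Reaching the floor.} Apply Lemma~\ref{lem:clt} with $\cU=\bigcup_i\cU_{r,i}$, $K=\hat K_{r,i_0}$, and
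\begin{equation}
K'=\hat\Phi_r-\hat K_{r,i_0}\preceq\sum_{i=i_0}^J\cL(\Phi_{r,i}).
\end{equation}
The matrix $\Psi_r=(K+F)^{-1}$ is admissible in \eqref{eq:est2} for every $i$. Sum \eqref{eq:est2} over $i$. By \eqref{eq:alpha}, the terms on the right that belong to cell $r$ again total at most $c\tr(F\Psi_r)\le cT$. Since $K\succeq\hat K_{r,i+1}$, the last sum in \eqref{eq:clt} is controlled by \eqref{eq:est1}. Thus
\begin{equation}\label{eq:last}
\sum_r\bigl[h_r(\hat\Phi_r)-h_r(\hat K_{r,i_0})\bigr]\le cNT+\sum_i\Xi_i.
\end{equation}
Add \eqref{eq:last} and the inequalities \eqref{eq:stage}. The lemma follows because $\hat K_{r,J+1}=\Id$ and $\sum_{i\ge i_0}\mu_i^{-\eta}\le c$.
\end{IEEEproof}

\subsection{Bounding the Coherent Channel}
\begin{lemma}[Leakage between Cells]\label{lem:leak}
Let $b_{ru}=\|\HH_{ru,0}\|^2$. There is a function $\Xi'$ of $(b_{ru})$ alone, with $\E\Xi'\le cNT$, such that for all $x$,
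\begin{equation}
\sum_{r,u}\alpha_{ru}b_{ru}\tr(\Phi_r^{-1}\Phi_u)\le\Xi'.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $\Phi_u^{<i}=\sum_{i_0\le j<i}\Phi_{u,j}$. Apply Lemma~\ref{lem:floor}(b) with $i=\max\{i_0,i(r,u)\}$, and use \eqref{eq:alpha}. The sum is then at most
\begin{equation}\label{eq:leak}
cT\sum_{r,u}\alpha_{ru}b_{ru}+c\sum_{i=i_0+1}^J\sum_r\sum_{u\in\cQ_i^*(r)}b_{ru}N_i^{-\gamma}\tr(\Phi_r^{-1}\Phi_u^{<i}).
\end{equation}
The first term has mean at most $cNT$. In the second, write $b_{ru}=\bar b+B_{ru}$, where $\bar b=\E b_{ru}\le1$ and $B_{ru}$ has variance at most one.

For $u\in\cQ_i^*(r)$, the matrix $\Phi_u^{<i}$ involves only inputs $x_w$ with $w\in\cA_i\cap\cQ_{i+1}^*(r)$. Each $w$ occurs in $\Phi_{u,j}$ for at most $3^dN_j$ cells $u$, and $\sum_jN_j^{1-\gamma}\le c$. Hence \eqref{eq:parent} gives
\begin{equation}
N_i^{-\gamma}\sum_{u\in\cQ_i^*(r)}\Phi_u^{<i}\preceq c\,\Phi_{r,i+1}.
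\end{equation}
Summed over $i$, the right-hand side is at most $c\,\Phi_r$. The terms with $\bar b$ therefore contribute at most $cNT$.

For the terms with $B_{ru}$, fix $i$ and a cube of side $2^i$. Let $i'=\min\{i+1,J\}$ and $K=K_{r,i'+1}$. This matrix is constant on the cube, and $K\preceq\Phi_r$. Each $w$ above lies in $\cA_{i'}\cap\cQ_{i'}^*(r)$, so \eqref{eq:prune} gives $\lambda N_i^{-\gamma}x_w^{\mathsf T}K^{-1}x_w\le c\ell_i$. It follows that
\begin{equation}
z_u=N_i^{-\gamma}K^{-1/2}\Phi_u^{<i}K^{-1/2}\succeq0
\end{equation}
has trace, and hence Frobenius norm, at most $c\ell_i\sum_jN_j^{1-\gamma}\le c\ell_i$. The matrix $y_r=K^{1/2}\Phi_r^{-1}K^{1/2}$ has Frobenius norm at most $\sqrt{m_T}$. By Lemma~\ref{lem:gro}, the cube contributes at most a function of $(b_{ru})$ with mean at most
\begin{equation}
cN_i^{3/2}\sqrt T\,\ell_i\le cN_iT\mu_i^{2\eta-1/2}.
\end{equation}
Summing over the cubes and over $i$ completes the proof.
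\end{IEEEproof}

\subsection{Average and Limits}
Take any admissible input over $n$ blocks. We write $X$, $Y$, and $\HH$ for all inputs, outputs, and fading matrices. Apply the construction to each block, and let $\Theta$ collect the $n$ descriptions of Lemma~\ref{lem:desc}.

Fix $\theta\ge1$. Given $\Theta$, draw independent noise vectors $Z'_{r,k}\sim\mathcal N(0,\theta\hat\Omega_{r,k}-\Id)$, independently of everything else, and set $Y'=Y+Z'$. Since $\Theta$ is a function of $X$,
\begin{align}
I(X;Y|S)&\le H(\Theta)+I(X;Y'|Z',S,\Theta)\nonumber\\
&\le H(\Theta)+I(Z';Y'|X,S)+I(X;Y'|S,\Theta).\label{eq:three}
\end{align}
We bound the three terms in turn. Here $o(1)$ denotes quantities that vanish as $J\to\infty$, uniformly in $n$ and in the input law.

\textit{First term.} By Lemma~\ref{lem:desc}, $H(\Theta)\le nNT(c+o(1))$.

\textit{Second term.} Fix $k$. For each link, draw a conditionally independent copy $\HH'_{ru}$ of $\HH_{ru,k}$, given its side information and its fading in the other blocks. Draw also an independent uniform sign $\varepsilon_{ru}$. Set
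\begin{equation}
M_{ru}=\tfrac12(\HH_{ru,k}+\HH'_{ru}),\qquad D_{ru}=\tfrac12\varepsilon_{ru}(\HH_{ru,k}-\HH'_{ru}).
\end{equation}
Then $\HH_{ru,k}=M_{ru}+\varepsilon_{ru}D_{ru}$. By exchangeability, the $D_{ru}$ are i.i.d.\ copies of $D$. Moreover, the signs are independent of $X$, $S$, all $(M_{ru},D_{ru})$, and the fading in the other blocks.

Expand $I(Z';Y'|X,S)$ by the chain rule over the pairs $(r,k)$. In the term for $Z'_{r,k}$, condition also on $(M_{ru},D_{ru})_u$, on the fading in all other blocks and at all other receivers, and on $Z$ and $Z'$ at all other pairs. Given $(X,S)$, these variables are independent of $Z'_{r,k}$, so the term can only increase. It becomes $\E[h_r(\theta\hat\Omega_{r,k})-h_r(\Id)]$.

By \eqref{eq:L}, $\hat\Omega_{r,k}\preceq c\,\hat\Phi_{r,k}$. The function $h_r$ is nondecreasing. It also satisfies $h_r(aK)\le h_r(K)+n_RT\log a$ for $a\ge1$, because more noise reduces the mutual information with the signs. Lemma~\ref{lem:cost} holds for all $x$ simultaneously, so it applies although $X$ and $(D_{ru})$ may be dependent. It gives
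\begin{equation}\label{eq:second}
I(Z';Y'|X,S)\le nNT(n_R\log\theta+c).
\end{equation}

\textit{Third term.} Given $(S,\Theta)$, the input is independent of $\HH$, so we may reveal $\HH$. Given $\Theta$, draw independent vectors $W_{u,k}\sim\mathcal N(0,\theta\Omega_{u,k})$. Then
\begin{equation}\label{eq:third}
I(X;Y'|S,\Theta)\le I(X;X+W|S,\Theta,\HH)+I(X;Y'|X+W,S,\Theta,\HH).
\end{equation}
In the last term, subtract from $Y'$ the known contribution of $X+W$. Given $(\Theta,\HH)$, what remains at $(r,k)$ is Gaussian with covariance
\begin{equation}
\theta\Bigl(\hat\Omega_{r,k}+\sum_u\alpha_{ru}\HH_{ru,k}\Omega_{u,k}\HH_{ru,k}^{\mathsf T}\Bigr).
\end{equation}
If $X$ is also given, the covariance is $\theta\hat\Omega_{r,k}$, independently across $(r,k)$. Using $\log\det(\Id+A)\le\tr A$, \eqref{eq:L}, and Lemma~\ref{lem:leak}, the last term of \eqref{eq:third} is at most
\begin{equation}
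c\sum_{k,r,u}\alpha_{ru}\E\bigl[\|\HH_{ru,k}\|^2\tr(\Omega_{r,k}^{-1}\Omega_{u,k})\bigr]\le c\,nNT.
\end{equation}

By the Gaussian maximum-entropy bound, the first term on the right of \eqref{eq:third} is at most
\begin{equation}\label{eq:input}
n_TT\sum_{k,u}\E\log\biggl(1+\frac{\E[X_{u,k}^{\mathsf T}\Omega_{u,k}^{-1}X_{u,k}\,|\,\Theta]}{\theta m_T}\biggr).
\end{equation}
By Lemma~\ref{lem:floor}(c), a pair $(u,k)$ with $\iota(u)<\infty$ contributes a logarithm of at most $\log(1+\Gamma/\theta)+\gamma\log\mu_{\iota(u)}$. By \eqref{eq:labels}, the terms $\log\mu_{\iota(u)}$ sum to at most $cN$ in each block.

Let $\delta$ be the expected fraction of pairs with $\iota(u)=\infty$. Lemma~\ref{lem:floor}(a) and Markov's inequality give $\delta\le c\mu_J^{-\eta}+m_T\Pw N^{1-\gamma}=o(1)$. Since $\Omega_{u,k}\succeq\Id$, Jensen's inequality bounds the contribution of these pairs to \eqref{eq:input} by $nNTn_T\,\delta\log(1+\Pw/\delta)=nNT\,o(1)$.

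Substituting in \eqref{eq:three}, we obtain
\begin{equation}\label{eq:final}
\frac{I(X;Y|S)}{nNT}\le n_R\log\theta+n_T\log\Bigl(1+\frac\Gamma\theta\Bigr)+c+o(1).
\end{equation}
The better of the choices $\theta=1$ and $\theta=\Gamma$ gives $C(\Pw)\le n_*\log\Gamma+c$.

Finally, repeat this subsection with all $\Omega_{r,k}=\Id$ and with constant $\Theta$. This needs neither $\upsilon>0$ nor any of the lemmas. The second term of \eqref{eq:three} is at most $nNTn_R\log\theta$, and we obtain \eqref{eq:final} with $\Pw$ in place of $\Gamma$. Taking $\theta\in\{1,1+\Pw\}$ gives $C(\Pw)\le n_*\log(1+\Pw)+c$. Optimizing the first bound over $t$ and combining the two proves \eqref{eq:conv}.

\section{Proof of Corollary~\ref{cor:fb}}\label{app:fb}
For each link, choose a uniform parity independently, and reveal to both ends its fading in all blocks of that parity. The enlarged side information $\tilde S$ satisfies A2. By the Markov property, the fading matrices of different blocks are conditionally independent given $\tilde S$. The new residual error is zero with probability $1/2$ and is otherwise distributed as $D$. Thus $\lambda(t)$ and $\chi(t)$ are halved, and $\upsilon$ becomes $2^{-\gamma}\upsilon$.

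Let $\mathsf M$ be the message. Given $(\tilde S,X_k)$, the output $Y_k$ is independent of $(\mathsf M,Y_1^{k-1})$. Hence
\begin{equation}
I(\mathsf M;Y_1^n|\tilde S)\le\sum_{k=1}^nI(X_k;Y_k|\tilde S).
\end{equation}
The right-hand side is the mutual information of an input without feedback, namely the one whose blocks are conditionally independent given $\tilde S$ and have the same conditional marginals. Theorem~\ref{thm:conv} and Fano's inequality complete the proof.

\section{Proof of Theorem~\ref{thm:dich}}\label{app:dich}
If no such $A$ exists, then $\upsilon>0$ and Theorem~\ref{thm:conv} applies. Suppose instead that $G_{ru}=\langle A,\HH_{ru}\rangle$ is a function of the side information. Since $A\in\cV\setminus\{0\}$, there is $g>0$ with $\pi_0=\Pr\{|G_{ru}|\ge g\}>0$.

The rank of $A$ is at most $T$, so $A=B_RB_T^\dagger$ with $B_R\in\mathbb C^{n_R\times T}$ and $B_T\in\mathbb C^{n_T\times T}$. Send $X_u=s_uB_T$ with real $s_u$, and compute $\langle B_R,Y_r\rangle$. This gives a real Gaussian MIMO channel with the known matrix $(\sqrt{\alpha_{ru}}G_{ru})$.

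Use only the $M=N\rho^{-d}$ cells of a sublattice whose spacing $\rho$ is a power of two. On average, at least $\pi_0M$ diagonal entries have modulus at least $g'=g/\sqrt{c_\alpha}$. The off-diagonal part has expected squared Frobenius norm $O(M\rho^{-\beta})$. On average, it therefore has $O(M\rho^{-\beta})$ singular values above $g'/2$. For a large fixed $\rho$, Weyl's inequalities show that the matrix has on average at least $\pi_0M/2$ singular values of size at least $g'/2$. With i.i.d.\ Gaussian $s_u$, the rate per cell is then at least a positive multiple of $\log\Pw$, minus a constant.

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}
We may assume $\Pw\ge1$. Use $n_*$ antennas on each side of every cell, with i.i.d.\ $\mathcal N_{\mathbb C}(0,\Pw)$ inputs. Let $\mathbf H$ be the resulting $n_*N\times n_*N$ channel matrix, including the path loss. In one block,
\begin{equation}\label{eq:lb}
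I(X;Y|S)\ge T\,\E\log\det\bigl(\pi e(\Id+\Pw\mathbf H\mathbf H^\dagger)\bigr)-\sum_rh(Y_r|X,S).
\end{equation}

\subsection{The Determinant}
We show that
\begin{equation}\label{eq:det}
\E\log\det(\Id+\Pw\mathbf H\mathbf H^\dagger)\ge\bigl(n_*N-c(1+J)\bigr)\log\Pw-cN.
\end{equation}
Since the fading may have atoms, we select a nonsingular minor greedily. Begin with the empty minor. For $i=0,\ldots,J$, and within each dyadic cube of side $2^i$, examine in a fixed order the pairs of an unused row and an unused column that have not been examined before. Adjoining such a pair multiplies the minor by $\pm\sqrt{\alpha_{ru}}(H-z)$. Here $H$ is the fading entry of the pair, and $z$ depends only on other entries. Accept the pair if $|H-z|\ge c_0$.

The entry $H$ has played no role in any earlier step. By B1, each examination therefore fails with conditional probability at most $1-c_0$.

After stage $i$, a cube has equally many unused rows and columns, say $j_{\cQ}$, and all pairs among them have failed. A union bound gives
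\begin{equation}
\Pr\{j_{\cQ}\ge j\}\le(n_*N_i)^{2j}(1-c_0)^{j^2},
\end{equation}
so $\E j_{\cQ}\le c(1+i)$. On average, at most $c(1+i)N/N_i$ pairs are thus accepted at stage $i$. Each multiplies the squared modulus of the minor by at least $N_i^{-\gamma}/c$. The final minor has expected log-modulus at least $-cN$ and expected order at least $n_*N-c(1+J)$. By the Cauchy--Binet formula, $\det(\Id+\Pw\mathbf H\mathbf H^\dagger)$ is the sum, over all minors, of $\Pw^{\text{order}}$ times their squared modulus. This proves \eqref{eq:det}.

\subsection{The Conditional Entropy}
If $D=0$ almost surely, then $h(Y_r|X,S)$ is the noise entropy and we are done. Otherwise, fix $r$ and list the cells by distance from $r$, so that the $\ell$-th has path gain at most $c\ell^{-\gamma}$. Write its fading as $\HH_\ell=\HH'_\ell+2D_\ell$, where $\HH'_\ell$ is a conditionally independent copy given $S$. Let $V_\ell$ be a discrete function of $D_\ell$, and put $b_\ell=\E[\|D_\ell\|^2\,|\,S,\HH'_\ell,V_\ell]$.

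Conditioning on all $\HH'_\ell$ does not change $h(Y_r|X,S)$. Conditioning further on all $V_\ell$ lowers it by at most $\sum_\ell H(V_\ell)$. The links remain conditionally independent. The $T$ outputs of one antenna then have covariance at most
\begin{equation}
\Id+c\sum_\ell\ell^{-\gamma}b_\ell\sum_{a=1}^{n_*}x_{\ell,a}x_{\ell,a}^\dagger,
\end{equation}
where $x_{\ell,a}\in\mathbb C^T$ is the input of antenna $a$ in the $\ell$-th cell.

For $\nu>0$, replace $\Id$ by $\theta\Id$ with $\theta=1+\Pw\nu$, and use
$\log\det(\theta\Id+\sum_jw_jw_j^\dagger)\le T\log\theta+\sum_j\log(1+\|w_j\|^2/\theta)$.
Apply Jensen's inequality to the inputs. With \eqref{eq:lb} and \eqref{eq:det}, this gives
\begin{equation}\label{eq:lbgen}
C(\Pw)\ge n_*\log\min\{\Pw,1/\nu\}-c-\frac cT\sum_{\ell\ge1}\Bigl[\E\log\Bigl(1+\frac{Tb_\ell}{\nu\ell^\gamma}\Bigr)+H(V_\ell)\Bigr].
\end{equation}

To obtain \eqref{eq:ach1}, take $V_\ell$ constant and $\nu=\sigma^2T^{1-\gamma}$. The sum is then at most $\sum_\ell\log(1+(T/\ell)^\gamma)\le cT$.

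To obtain \eqref{eq:ach2}, let $L=\log(1+T^{\gamma-1}/\kappa)$, $\tau=T/(1+L)$, and $\nu=\kappa\tau^{1-\gamma}$. Put
\begin{equation}
\xi_\ell=\tau\|D_\ell\|^{2/\gamma}\kappa^{-1/\gamma},\qquad V_\ell=\bigl\lceil\log_2\max\{1,\xi_\ell/\ell\}\bigr\rceil.
\end{equation}
The $\xi_\ell$ are copies of a variable $\xi$ with mean $\tau$, and $T\|D_\ell\|^2/(\nu\ell^\gamma)=(T/\tau)(\xi_\ell/\ell)^\gamma$. For every $s\ge0$,
\begin{equation}
\sum_{\ell\ge s}(s/\ell)^\gamma\le cs,\qquad \sum_{\ell<s}\lceil\log_2(s/\ell)\rceil\le2s,
\end{equation}
where $\ell$ runs over positive integers. Use $\log(1+(T/\tau)y)\le(T/\tau)\log(1+y)$, and treat the cases $V_\ell=0$ and $V_\ell\ge1$ separately. The logarithms in \eqref{eq:lbgen} then sum to at most $(T/\tau)\,c\,\E\xi=cT$.

Next, bound $H(V_\ell)$ by the cross-entropy with the law that gives mass $2^{-v}/(2\ell^2)$ to each $v\ge1$ and the remaining mass to $0$. This yields
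\begin{equation}
\sum_\ell H(V_\ell)\le c+c\,\E[\xi\log(2+\xi)]\le c+c\,\tau\log\bigl(2+\E[\xi^\gamma]/\tau\bigr)\le cT.
\end{equation}
The second step is Jensen's inequality for $(2+\xi)^{\gamma-1}$ under the law of $\xi$ weighted by $\xi/\tau$. The third uses $\E[\xi^\gamma]/\tau=\tau^{\gamma-1}\sigma^2/\kappa\le T^{\gamma-1}/\kappa$.

With $f(y)=y-(\gamma-1)\log(1+y)$, we have shown that $C(\Pw)\ge n_*\min\{\log\Pw,f(L)\}-c$. Now $R(\Pw)=\min\{\log(1+\Pw),L\}$, and $f$ is increasing outside a bounded interval. This gives \eqref{eq:ach2}.

\section{Proof of Corollary~\ref{cor:cap}}\label{app:cap}
The lower bounds are those of Theorem~\ref{thm:ach}. If $\kappa=0$, the upper bounds follow at once from \eqref{eq:conv}, so assume $\kappa>0$.

Let $w(t)=\E[\|D\|^2;\|D\|\le t]$. Condition B2 gives $\lambda(t)\ge c_0w(t)$. If $\E\|D\|^4\le\sigma^4/c_0$, then $t=\infty$ in \eqref{eq:ups} yields $\upsilon\ge\sigma^2/c$. With \eqref{eq:conv}, this proves the second claim.

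In general $\chi(t)\le t^2w(t)$, so for every finite $t$,
\begin{equation}\label{eq:weak}
\upsilon\ge\frac1c\,w(t)^\gamma t^{2-2\gamma}\ge\frac1c\Bigl(t^{2/\gamma}\Pr\{t/2<\|D\|\le t\}\Bigr)^\gamma.
\end{equation}
Let $a=\E\|D\|^{2/\gamma}\le1$. The values $\|D\|\le(a/4)^{\gamma/2}$ contribute at most $a/4$ to this mean. So do the values $\|D\|>2/\sqrt a$, because $\E\|D\|^4\le1$. The remaining range is covered by at most $c(1+L)$ intervals $(t/2,t]$, where $L=\log(1+T^{\gamma-1}/\kappa)$. One of them contributes at least $a/(c(1+L))$. Hence \eqref{eq:weak} gives $\upsilon\ge\kappa/(c(1+L)^\gamma)$, and Theorem~\ref{thm:conv} yields
\begin{equation}
C(\Pw)\le n_*\min\bigl\{\log(1+\Pw),\ L+\gamma\log(1+L)\bigr\}+c.
\end{equation}
Since $R(\Pw)=\min\{\log(1+\Pw),L\}$, this proves \eqref{eq:capform}.

\begin{thebibliography}{99}
\bibitem{LHA} A. Lozano, R. W. Heath Jr., and J. G. Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.
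\bibitem{LM} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.
\bibitem{VK} G. Villacr\'es and T. Koch, ``Wireless networks of bounded capacity,'' arXiv:1507.00131, 2015.
\bibitem{VKV} G. Villacr\'es, T. Koch, and G. Vazquez-Vilar, ``Fundamental limits of noncoherent massive random access networks,'' arXiv:2509.21300, 2025.
\bibitem{Lap} A. Lapidoth, ``On the high-SNR capacity of noncoherent networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~9, 2005.
\bibitem{Med} M. M\'edard, ``The effect upon channel capacity in wireless communications of perfect and imperfect knowledge of the channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~3, 2000.
\bibitem{LS} A. Lapidoth and S. Shamai (Shitz), ``Fading channels: How perfect need `perfect side information' be?'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~5, 2002.
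\bibitem{HG} M. Haenggi and R. K. Ganti, ``Interference in large wireless networks,'' \emph{Found. Trends Netw.}, vol.~3, no.~2, 2009.
\bibitem{AGKW} M. Aizenman, F. Germinet, A. Klein, and S. Warzel, ``On Bernoulli decompositions for random variables, concentration bounds, and spectral localization,'' \emph{Probab. Theory Relat. Fields}, vol.~143, 2009.
\bibitem{GK} L. Gavalakis and I. Kontoyiannis, ``Entropy and the discrete central limit theorem,'' arXiv:2106.00514, 2021.
\bibitem{DV} J. Dunagan and S. Vempala, ``Optimal outlier removal in high-dimensional spaces,'' \emph{J. Comput. Syst. Sci.}, vol.~68, no.~2, 2004.
\bibitem{DRU} L. Duan, B. Rimoldi, and R. Urbanke, ``Approaching the AWGN channel capacity without active shaping,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 1997.
\bibitem{BCG} S. G. Bobkov, G. P. Chistyakov, and F. G\"otze, ``Berry--Esseen bounds in the entropic central limit theorem,'' arXiv:1105.4119, 2011.
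\bibitem{BM} S. G. Bobkov and A. Marsiglietti, ``Entropic CLT for smoothed convolutions and associated entropy bounds,'' arXiv:1903.03666, 2019.
\bibitem{GV} O. Gu\'edon and R. Vershynin, ``Community detection in sparse networks via Grothendieck's inequality,'' \emph{Probab. Theory Relat. Fields}, vol.~165, 2016.
\end{thebibliography}
\end{document}
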